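# A one-page proof that almost surely terminating programs have almost everywhere differentiable densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mak, Ong, Paquet and Wagner showed that the weight and value functions of an almost surely terminating program of Statistical PCF are differentiable almost everywhere. We prove this with one induction on the length of a run and one application of Fubini's theorem. A program can build only countably many functions from its primitives, so all their singular points can be discarded before it is run. The proof covers open terms, values of higher type and partial non-analytic primitives. It also covers piecewise analytic primitives. We correct a sign in the original hypothesis and show that the correction is necessary.

## 1. Previous results and what is new

Zhou et al. [4] proved almost everywhere differentiability of densities for first-order, recursion-free programs with analytic primitives. I know of two proofs for higher-order programs with recursion.

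* **Mak, Ong, Paquet and Wagner** [1, Theorem 3] proved the general theorem, answering a question of Hongseok Yang. They build a second, symbolic operational semantics and prove it sound and complete. They show that its branches are countable, disjoint and have null boundaries. They then treat maximal, overlong and too-short traces separately.
* **Huot, Lew, Mansinghka and Staton** [2, Theorem IV.1] gave the simplest previous proof that I know. Its last step takes a few lines. That step rests on their category of ωPAP spaces, an interpretation of the language in it, and an adequacy theorem obtained from the theory of concrete sheaves [7]. It requires piecewise analytic primitives, so it does not cover the merely differentiable primitives allowed in [1].

For deterministic PCF, Mazza and Pagani [3] proved the related fact that almost every terminating input is *stable*, meaning that nearby inputs follow the same branches. Their proof uses a logical predicate and approximation by simply typed terms.

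**What is new** is the proof in Section 3. It chooses the exceptional null set in advance, using only the list of symbols in the program, and then follows one ordinary run. It needs no second semantics, path conditions, logical relation or fixed-point approximation. Measurability comes out as a by-product. The only outside facts used are elementary calculus and basic Lebesgue measure theory.

Several ingredients are familiar. Skeletons come from [5], and replacing numbers by expressions is the idea behind symbolic execution [9, 1]. Lemma 1 is a form of the stability of [3]. The disjointness argument in Lemma 2 is also used in [1].

## 2. Setting and statement

### The language

This subsection recalls the definitions of [1]. Statistical PCF (SPCF) is simply typed call-by-value PCF over the reals. It is parametrised by a set $\mathcal F$ of partial functions $\mathbb R^\ell\rightharpoonup\mathbb R$, the *primitives*. Terms, values and evaluation contexts are

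$$
\begin{aligned}
M&::=y\mid \underline a\mid \underline f(M,\dots,M)\mid\lambda y.M\mid M\,M\mid \mathsf Y M\mid \mathsf{if}(M\le0,M,M)\mid\mathsf{sample}\mid\mathsf{score}(M),\\
V&::=\underline a\mid\lambda y.M,\\
E&::=[\,]\mid E\,M\mid(\lambda y.M)\,E\mid\underline f(\underline a,\dots,\underline a,E,M,\dots,M)\mid\mathsf YE\mid\mathsf{if}(E\le0,M,M)\mid\mathsf{score}(E),
\end{aligned}
$$

where $a\in\mathbb R$ and $f\in\mathcal F$. A closed term is either a value or uniquely of the form $E[R]$, with $R$ one of the redexes in the table below.

The *skeleton* of a term is the term with its numerals replaced by blanks. The grammar never inspects a numeral. Hence the skeleton determines whether a term is a value and, if not, the position and kind of its redex.

Let $M$ have free variables among $x_1,\dots,x_m$, all of real type. An *input* is a pair $(r,s)\in\mathbb R^m\times(0,1)^n$ for some $n\ge0$. Each of these spaces carries Lebesgue measure, and $\mathbb R^0$ is a point of mass 1.

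The *run* on $(r,s)$ is a sequence of states $(P,w,j)$, consisting of a closed term, a weight and the number of samples read. It starts at $(M[\underline r/x],1,0)$. Each step rewrites the redex in its context:

| Redex | Result |
|---|---|
| $(\lambda y.N)\,V$ | $N[V/y]$ |
| $\mathsf Y(\lambda y.N)$ | $\lambda y'.\,N[\mathsf Y(\lambda y.N)/y]\,y'$ |
| $\underline f(\underline{a_1},\dots,\underline{a_\ell})$ | $\underline{f(a_1,\dots,a_\ell)}$; the run *fails* if this is undefined |
| $\mathsf{if}(\underline a\le0,N,N')$ | $N$ if $a\le0$, otherwise $N'$ |
| $\mathsf{sample}$, when $j<n$ | $\underline{s_{j+1}}$, and $j$ increases by 1 |
| $\mathsf{score}(\underline a)$ | $\underline a$, and $w$ is multiplied by $a$; the run *fails* if $a<0$ |

The run *stops* if it reaches a value, or reaches $E[\mathsf{sample}]$ with $j=n$. Otherwise it fails or is infinite, and we call the input *bad*.

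The input is *terminating* if the run stops at a state $(V,w,n)$. In the notation of [1], this says $\langle M[\underline r/x],1,[\,]\rangle\to^*\langle V,w,s\rangle$. In that case $\mathsf{weight}_M(r,s)=w$ and $\mathsf{value}_M(r,s)=V$. At all other inputs the two functions are $0$ and $\bot$.

Let $T_j(r)$ be the set of $s\in(0,1)^j$ for which $(r,s)$ is terminating. The term $M$ *terminates almost surely* if

$$\sum_{j\ge0}\mathrm{Leb}_j(T_j(r))=1\quad\text{for almost every }r\in\mathbb R^m.\tag{1}$$

Values form a disjoint union of Euclidean spaces, one for each skeleton. So $\mathsf{value}_M$ is differentiable at $z$ if, near $z$, it is constantly $\bot$ or has a fixed skeleton whose numerals are differentiable at $z$.

### The primitives

As in [1], we assume throughout that $\mathcal F$ contains the constants and projections and is closed under composition. Write $\{f\le0\}$ for $\{u\in\operatorname{dom}f: f(u)\le0\}$, and similarly for other inequalities. The proof in [1] uses three further conditions on every $f\in\mathcal F$:

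* **(D)** $f$ is differentiable on the interior of its domain;
* **(B≥)** the boundary $\partial\{f\ge0\}$ is null;
* **(B≤)** the boundary $\partial\{f\le0\}$ is null.

The printed Assumption 1 of [1] lists (D) and (B≥) but omits (B≤). That condition is used in Appendix A.4 of [1], holds for both example classes there, and follows from (B≥) if $\mathcal F$ contains negation. Without it the printed statement is false (Proposition 1).

We need less than these three conditions. Call $f$ **regular at $z$** if it is defined near $z$, is differentiable at $z$, and has constant sign ($-$, $0$ or $+$) near $z$. Our hypothesis is:

* **(R)** every $f\in\mathcal F$ is regular at almost every point of its domain.

The three conditions imply (R). Indeed, let $z\in\operatorname{dom}f$ lie on neither boundary. Then membership in $\{f\ge0\}$ and in $\{f\le0\}$ is constant near $z$. So $f$ is defined and has constant sign near $z$, and (D) gives differentiability.

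**Theorem.** *Assume (R). If an SPCF term $M$, possibly with free variables of real type, terminates almost surely, then $\mathsf{weight}_M$ and $\mathsf{value}_M$ are differentiable almost everywhere.*

## 3. The proof

There are countably many trace lengths, so it suffices to fix $n$ and work on the open set $X=\mathbb R^m\times(0,1)^n\subseteq\mathbb R^{m+n}$.

Let $G$ be the set of partial functions on $\mathbb R^{m+n}$ obtained from the coordinates and the constants occurring in $M$ by repeatedly applying primitives occurring in $M$. Then $G\subseteq\mathcal F$. Since $M$ is finite, **$G$ is countable**. By (R), the set

$$Z=\bigcup_{g\in G}\{z\in\operatorname{dom}g: g\text{ is not regular at }z\}$$

is therefore null. For $z\notin Z$, every member of $G$ that is defined at $z$ is regular at $z$.

A *template* $\Theta$ is a skeleton whose blanks are filled with members of $G$. If they are all defined at $u$, evaluating them there gives a term $\Theta(u)$.

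**Lemma 1.** *Let $z\in X\setminus Z$, and suppose that the run on $z$ makes $k$ steps without failing. Then there are a template $\Theta$, a finite product $w$ of members of $G$, and an integer $j$ such that, for all $u$ near $z$, the state $(\Theta(u),w(u),j)$ is defined and is the state of the run on $u$ after $k$ steps.*

*Proof.* For $k=0$, obtain $\Theta$ from $M$ by replacing each $x_i$ by the $i$-th coordinate and each numeral by the corresponding constant function. Take $w=1$ and $j=0$.

Suppose that the claim holds for $k$ and that the run on $z$ makes one more step without failing. The terms $\Theta(u)$ share a skeleton, so they all have a redex of the same kind in the same position. Rewrite $\Theta$ at that position as follows.

* **A $\beta$-redex or $\mathsf Y$-redex.** Apply the same rule to the template. These rules only copy or discard numerals, so they commute with evaluation at $u$.
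* **$\underline f(g_1,\dots,g_\ell)$.** Replace it by $f\circ(g_1,\dots,g_\ell)\in G$. This function is defined at $z$ because the step does not fail. By regularity it is defined near $z$.
* **$\mathsf{if}(g\le0,\Theta_1,\Theta_2)$.** Keep the branch taken at $z$. The sign of $g$ is constant near $z$, so all nearby runs take that branch.
* **$\mathsf{sample}$.** Replace it by the coordinate $s_{j+1}$ and increase $j$.
* **$\mathsf{score}(g)$.** Replace it by $g$ and multiply $w$ by $g$. Since $g(z)\ge0$ and the sign of $g$ is constant near $z$, no nearby run fails.

In each case the claim holds for $k+1$ on a possibly smaller neighbourhood of $z$. ∎

**Lemma 2.** *If $M$ terminates almost surely, then every Lebesgue measurable set $B\subseteq X$ of bad inputs is null.*

*Proof.* For almost every $r$, equation (1) holds and the slice $B_r=\{s:(r,s)\in B\}$ is measurable. Fix such an $r$, and let $L\ge n$. Consider the following subsets of $(0,1)^L$:

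$$B_r\times(0,1)^{L-n}\qquad\text{and}\qquad T_j(r)\times(0,1)^{L-j}\quad(0\le j\le L).$$

Appending samples that a run never asks for does not change the run. So on the first set the run never reaches a value, while on the set with index $j$ it reaches a value after reading exactly $j$ samples. The sets are therefore pairwise disjoint, and

$$\mathrm{Leb}_n(B_r)+\sum_{j\le L}\mathrm{Leb}_j(T_j(r))\le1.$$

Letting $L\to\infty$ gives $\mathrm{Leb}_n(B_r)=0$. By Fubini's theorem, $B$ is null. ∎

*Proof of the Theorem.* Let $S\subseteq X$ be the set of inputs whose run stops. Take $z\in S\setminus Z$ and apply Lemma 1 to the last state of its run.

Whether a run stops at a state, and whether that state has the form $(V,w,n)$, depend only on the skeleton and on $j$. So all runs near $z$ stop. Moreover, near $z$ the pair $(\mathsf{weight}_M,\mathsf{value}_M)$ is either $u\mapsto(w(u),\Theta(u))$ or constantly $(0,\bot)$. The members of $G$ occurring in $w$ and $\Theta$ are regular at $z$, so both functions are differentiable at $z$.

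We have also shown that $S\setminus Z$ lies in the interior of $S$. Thus $S$ is the union of an open set and a null set, so it is Lebesgue measurable. By Lemma 2, $X\setminus S$ is null. Hence almost every point of $X$ lies in $S\setminus Z$. ∎

Almost sure termination was used only to show that bad inputs are null. So the proof also gives differentiability at almost every terminating input of an arbitrary program, which is Theorem 2 of [1].

## 4. The scope of the hypothesis

The proof is complete. This section shows that it loses no generality compared with the classes of primitives in [1] and [2].

### Condition (B≤) is necessary

**Proposition 1.**

1. *There is a set $\mathcal F$ satisfying Assumption 1 of [1], as printed, for which the conclusion of the Theorem fails.*
2. *Let $\mathcal F$ satisfy (D) and (B≥). Suppose that it contains addition or consists of total functions. Then the conclusion holds for all almost surely terminating terms if and only if $\mathcal F$ satisfies (B≤).*

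*Proof.* (1) We use the fat Cantor example of [1, §4.2], which the assumption was meant to exclude. Let $C\subset(0,1)$ be compact, nowhere dense and of positive measure. Define $\varphi(t)$ to be $0$ on $C$, $(t-a)^2(b-t)^2$ on each bounded complementary interval $(a,b)$, and $\operatorname{dist}(t,C)^2$ on the two unbounded ones. Then $\varphi$ vanishes exactly on $C$. It is differentiable off $C$, and also on $C$ because $0\le\varphi(t)\le\operatorname{dist}(t,C)^2$.

Let $\mathcal F$ consist of the constants and the functions $\varphi^{\circ k}\circ\pi$, where $k\ge0$ and $\pi$ is a projection. These are total, differentiable and closed under composition. Each set $\{f\ge0\}$ is empty, the whole space or a half-space, so (B≥) holds. The term

$$\mathsf{if}\big(\underline\varphi(\mathsf{sample})\le0,\ \mathsf{score}(\underline1),\ \mathsf{score}(\underline0)\big)$$

terminates on every trace of length 1. Its weight there is the indicator function of $C$, which is discontinuous at every point of $C$.

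(2) Sufficiency follows from the Theorem. For necessity, let $f\in\mathcal F$ and put

$$P=\mathsf{if}(\underline f(x_1,\dots,x_\ell)\le0,\underline0,\underline1).$$

If $f$ is total, then $P$ always terminates. Its value on the empty trace is discontinuous at every point of $\partial\{f\le0\}$, so this boundary is null.

Now suppose that $\mathcal F$ contains addition. Let $Q=\prod_i(a_i,b_i]\subseteq\operatorname{dom}f$ be a box with rational endpoints. A term can test whether $x\in Q$, run $P$ if so, and return $\underline0$ otherwise. This term always terminates, so $\partial\{f\le0\}\cap\operatorname{int}Q$ is null. The interiors of these countably many boxes cover the interior of $\operatorname{dom}f$. The rest of $\partial\{f\le0\}$ lies in $\partial\operatorname{dom}f$. That set is null by (B≥), since $\operatorname{dom}f=\{0\circ f\ge0\}$, where $0$ is the zero function. ∎

One might instead read (B≥) in [1] as a misprint for (B≤). The proof covers that reading too.

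**Proposition 2.** *The conclusion of the Theorem holds under (D) and (B≤) alone.*

*Proof.* Take $Z=\bigcup_{g\in G}(\partial\{g\le0\}\cup\partial\operatorname{dom}g)$. This set is null by (B≤), since $\operatorname{dom}g=\{0\circ g\le0\}$. If $z\notin Z$ and $g\in G$ is defined at $z$, then $g$ is defined and differentiable near $z$, and the truth value of $g\le0$ is constant near $z$.

This is all that Section 3 uses, except in the score case of Lemma 1. In that case, take an open neighbourhood $U\subseteq X$ of $z$ on which the induction hypothesis holds and $g$ is continuous. Then $\{u\in U:g(u)<0\}$ is an open set of bad inputs. By Lemma 2, whose proof does not use (R), it is null and hence empty. So no nearby run fails. ∎

### Piecewise analytic primitives satisfy (R)

The primitives of [2] are the PAP functions introduced in [6], which include ReLU and the floor function. The domain of a PAP function $f$ is partitioned into countably many pieces

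$$A=\{u\in U:a_1(u)\le0,\dots,a_p(u)\le0\},$$

where $U$ is open, the $a_i$ are analytic on $U$, and $f$ agrees on $A$ with a function $h$ analytic on $U$. Constants and projections are PAP. Substituting pieces into pieces shows that the class is closed under composition.

A real analytic function on a connected open set either vanishes identically or has a null zero set [8]. So at almost every point of $A$, the functions $a_1,\dots,a_p,h$ all have locally constant sign. Such a point is interior to $A$, and $f=h$ is regular there. Hence (R) holds, and the Theorem applies to SPCF with PAP primitives.
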